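# Scaling Relations for Stationary Activated Random Walks on the Line

Claude

*Autonomous unpublished manuscript*

## Abstract

Activated random walks on an interval, fed one particle at a time and absorbed at both ends, reach a stationary state that is believed to be critical. Three exponents describe this state: $\alpha$ for the fluctuations of the particle number, $\beta$ for the tail of the avalanche area, and $\gamma$ for the time needed to forget a stationary configuration. Johnson, Junge and Meisel conjectured that these exponents can be defined rigorously and are equal. We prove this for every sleep rate, defining each exponent as the infimum of the powers that give a valid bound. We also show that the size of a system-wide avalanche has exponent $2+\alpha$. The proof uses a commutative and monotone graphical construction to compare one avalanche with many independent stationary samples.

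## 1 Introduction

The model lives on $V_n=\{1,\dots,n\}$. Active particles perform independent rate-one simple symmetric random walks and are removed when they leave $V_n$. A lone active particle falls asleep at rate $\lambda\in(0,\infty)$, and it wakes when another particle arrives. The evolution ends in a stable configuration $\sigma\in\{0,1\}^{V_n}$ of sleeping particles. We write $\sigma(I)$ for the number of particles in $I$.

The *driven-dissipative chain* $(\sigma_t)$ adds one active particle at each step and then stabilizes. The particle is added at $c=\lceil n/2\rceil$ (central driving) or at an independent uniform site (uniform driving). Both chains have the same stationary law $\pi_n$. Let $S_n$ be the number of particles under $\pi_n$. Hoffman, Johnson and Junge [7] proved that $S_n/n$ converges to the critical density $\rho$ of the model on $\mathbb Z$.

There are several ways to measure how critical $\pi_n$ is. Take $\sigma\sim\pi_n$, add a particle at $c$, and stabilize. The *size* $T_n$ of this avalanche is its number of jumps. Its *area* $A_n$ is the number of sites from which a jump is made. If $Q$ is the transition matrix for either driving, the *remixing time* is
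$$t_n=\min\{t:\ E\|Q^t(\sigma,\cdot)-\pi_n\|_{TV}\le 1/4\}.$$
We define the following exponents.

- $\alpha$ is the infimum of the $s\ge0$ such that $P(|S_n-\rho n|\le n^s)\to1$.
- $\beta$ is the infimum of the $s\ge0$ such that, for every $\varepsilon>0$ and all large $n$, $P(A_n\ge k)\ge k^{-s}$ whenever $n^\varepsilon\le k\le\lceil n/2\rceil$.
- $\beta_\kappa=\limsup_n -\log P(A_n\ge\kappa n)/\log n$, for $0<\kappa\le 1/2$.
- $\gamma$ is the infimum of the $s\ge0$ such that $t_n\le n^s$ for all large $n$.
- $D$ is the infimum of the $s\ge2$ such that $P(T_n\le n^s\mid A_n\ge n/2)\ge1/2$ for all large $n$.

The definition of $\alpha$ is that of Johnson, Junge and Meisel [10]. They proved that the fluctuations and the remixing time are $o(n)$, and that the avalanche tail is heavier than $1/k$ for $k\gg\log n$, improving on [9]. They conjectured that $\alpha$, $\beta$ and $\gamma$ can be defined rigorously and coincide [10, Section 1.4]. Their area counts all sites that see activity. It differs from $A_n$ by at most two, which does not affect the results below.

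The main obstacle is to show that wide avalanches are rare. Conservation of mass limits only the avalanches that move many particles over long distances. It does not exclude frequent avalanches that cross the system while moving almost nothing. It also says little about the nonrandom error $\rho n-ES_n$, which $\alpha$ includes.

**Theorem 1.1.** *For every $\lambda\in(0,\infty)$, every $\kappa\in(0,1/2]$, and both central and uniform driving,*
$$\alpha=\beta=\beta_\kappa=\gamma=D-2 .$$

The proof also gives concentration at the common exponent. A sequence is *negligible* if it decays faster than every power of the length scale. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability.

**Theorem 1.2.** *Let $\psi>\alpha$ and $\varepsilon>0$. Under $\pi_n$, w.o.p. every interval $I\subseteq V_n$ with $|I|\ge n^\varepsilon$ satisfies $|\sigma(I)-\rho|I||\le|I|^\psi$. After $\lceil n^\psi\rceil$ steps, the expected total variation distance in the definition of $t_n$ is negligible. Moreover,*
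$$\limsup_n\frac{\log(1+\operatorname{Var}S_n)}{\log n}=2\alpha .$$

Like $\alpha$ in [10], all our exponents are upper limits. We do not prove that they are true limits.

Section 2 collects facts about the stationary state. Section 3 sets up the graphical construction, and Section 4 proves the theorems. Section 5 discusses what remains open. One martingale estimate is left to the Appendix.

## 2 The stationary state

We use three known results. Here $\pi_B$ is the stationary law on an interval $B$, and $1_B$ is the configuration with one active particle at each site of $B$.

**Exact sampling** (Levine and Liang [11]). The stabilization of $1_B$ has law $\pi_B$. This law is preserved by adding a particle at any site and stabilizing. Hence every all-active $\eta\ge1_B$ stabilizes to $\pi_B$.

**Superadditivity** (Forien [6, Proposition 1]). For $n,m\ge1$, $S_{n+m+1}$ stochastically dominates the sum of independent copies of $S_n$ and $S_m$.

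**Density** ([7], and [6, Theorem 2]). $S_n/n\to\rho$ in probability.

Put $\mu(m)=ES_m/(m+1)$. The last two results give $\mu(m)\le\rho$ and $\mu(m)\to\rho$. They also give, for fixed $\varepsilon>0$ and $m\le N^{1-\varepsilon}$,
$$S_N\ge N\big(\mu(m)-5(m/N)^{1/3}\big)\quad\text{w.o.p.}\tag{2.1}$$
Indeed, $S_N$ dominates a sum of $k=\lfloor N/(m+1)\rfloor-1$ independent copies of $S_m$. By Hoeffding's inequality this sum is at least $kES_m-mk^{2/3}$, except with probability $e^{-2k^{1/3}}$.

The first part of the next lemma is the analogue of Dhar's formula [4]. The second is a form of the counting argument in [9, 10].

**Lemma 2.1.** *We have $ET_n\le n^2$. For $1\le k\le\lceil n/2\rceil$, $I=[c-k+1,c+k-1]$ and $\sigma\sim\pi_n$,*
$$P(A_n\ge k)\ge\max_jP(\sigma(I)=j),\qquad P(A_n\ge n/2)\ge\max_jP(S_n=j).\tag{2.2}$$

**Proof.** Let $\phi(x)=x(n+1-x)$. Each jump decreases the sum of $\phi$ over the particles by one on average. The configurations before and after the avalanche have the same law, so optional stopping gives $ET_n=\phi(c)\le n^2$.

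Now run the stationary chain with central driving. The count $\sigma_t(I)$ increases by one at every step in which no particle leaves $I$. So between two visits of this count to $j$, there is a step in which a particle leaves $I$. Such a step has area at least $k$. Taking expectations over $t$ steps gives
$$tP(\sigma(I)=j)\le1+tP(A_n\ge k).$$
Let $t\to\infty$. The same argument with $V_n$ in place of $I$ gives the last inequality. ∎

For $0<\theta\le1$ we consider two properties:
$$\mathrm{Low}(\theta):\ S_n\ge\rho n-n^\theta\ \text{ w.o.p.},\qquad \mathrm{Up}(\theta):\ S_n\le\rho n+n^\theta\ \text{ w.o.p.}$$
Both hold trivially for $\theta=1$. Constants $C$ may change from line to line and never depend on the length scales.

## 3 A graphical construction that compares an avalanche with a fresh sample

Each site carries a stack of envelopes that tell a particle to jump left, jump right, or try to sleep. Two properties make this useful. By *commutativity*, the order of the moves does not matter. By *monotonicity*, ignoring sleep envelopes can only increase the number of jumps.

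Stack constructions go back to Diaconis and Fulton [5]. The version with sleep envelopes and both properties is due to Rolla and Sidoravicius [12, 13]. As in [12], we record the jump envelopes separately from the sleep envelopes between them. We state monotonicity as a least action principle; see [2].

Several later ideas also enter:

- letting extra particles walk out first [6, 11];
- waking in advance the sites that will be visited [8];
- using signed odometers and a branching recursion [7];
- taking a union bound over the inflow into a subinterval [10].

The new step is to apply these comparisons in many disjoint blocks of a single avalanche.

Formally, the array $\omega$ consists of uniform jumps $\tau_{x,1},\tau_{x,2},\ldots\in\{-1,1\}$ and Bernoulli$(\lambda/(1+\lambda))$ marks $\xi_{x,0},\xi_{x,1},\ldots$ at each site $x$, all independent. The mark $\xi_{x,h}$ equals one when a sleep envelope lies between jumps number $h$ and $h+1$.

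Fix an interval $B$ and an all-active configuration $\eta:B\to\mathbb N$. An *odometer* is a function $g:B\to\mathbb N$. Let $L_x$ and $R_x$ count the left and right jumps among the first $g(x)$ jumps at $x$, and set them to zero outside $B$. The resulting configuration is
$$\eta_g(x)=\eta(x)+R_{x-1}+L_{x+1}-L_x-R_x .$$
In terms of the leftward *current* $F(x)=L_x-R_{x-1}$, this says
$$F(x)-F(x')=(\eta-\eta_g)\big([x,x')\big),\qquad x\le x'.\tag{3.1}$$

A site $x$ is *unstable* if $\eta_g(x)>\xi_{x,g(x)}$. A *legal toppling* increases $g$ by one at an unstable site. We call $g$ a *supersolution* if no site is unstable; negative values of $\eta_g$ are allowed.

Legal topplings reproduce the usual dynamics. Two or more particles at a site open envelopes up to the next jump. A lone particle does the same unless it first meets a sleep envelope.

**Lemma 3.1 (commutativity and monotonicity).** *Almost surely, all maximal legal sequences are finite and have the same odometer. It is the smallest supersolution.*

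**Proof.** Forcing each particle in turn to walk out of $B$ produces a supersolution. Let $g$ be any supersolution, and let $h\le g$ satisfy $h(x)=g(x)$. Then $\eta_h(x)\le\eta_g(x)\le\xi_{x,h(x)}$, so $x$ is not unstable for $h$. Hence a legal sequence never exceeds $g$. A maximal legal sequence ends at a supersolution, which is therefore the smallest. ∎

Legal topplings and forced walks read the jumps in order, without looking ahead. So the jumps that remain afterwards are again i.i.d. Forced walks read no marks, so they leave a whole array with the original law.

To make the particles of a stable configuration $\sigma$ sleep initially, set $\xi_{x,0}=1$ wherever $\sigma(x)=1$. Call this array $\omega^\sigma$. It differs from $\omega$ only in marks of index zero, which gives the following fact.

**(W)** Let $u$ stabilize $\eta$ in $V_n$ with the array $\omega^\sigma$, and suppose $u\ge1$ on an interval $B$. Then $u|_B$ is a supersolution in $B$ *with the array $\omega$*. This holds for $\eta|_B$ plus any part of the particles that $u$ sends into $B$.Next we couple an arbitrary configuration with a stationary one. Take an array $\hat\omega$ on $B$ and force one particle from each site to walk out. Let $h_0$ be the odometer of these walks, and let $\omega$ be the array that remains. For $\eta:B\to\mathbb N$, stabilize $\eta+1_B$ with $\hat\omega$. Call the odometer $\hat u$ and the final configuration $\sigma^*$.

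The *signed odometer* is $v=\hat u-h_0$. Its counts $L_x,R_x$ are those of $\hat u$ minus those of $h_0$. They satisfy (3.1) with $\sigma^*$ in place of $\eta_g$.

**Lemma 3.2 (fresh sample).** *The configuration $\sigma^*$ has law $\pi_B$. Every supersolution $g$ for $(\eta,\omega)$ satisfies $g\ge v$. If $v\ge0$, then $v$ is such a supersolution and $\eta_v=\sigma^*$.*

**Proof.** The first claim is exact sampling. The odometer $h_0$ takes $\eta+1_B$ to $\eta$. So $g\ge0$ is a supersolution for $(\eta,\omega)$ exactly when $h_0+g$ is one for $(\eta+1_B,\hat\omega)$. Now apply Lemma 3.1. ∎

Call a pair of integers $(L_x,R_x)$ a *tally* if, whenever $L_x>0$ or $R_x>0$, it counts the left and right jumps in an initial segment of the stack at $x$. Both ordinary and signed odometers give tallies for $\omega$. The next lemma says that a sustained current requires a large odometer. It is proved in the Appendix.

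**Lemma 3.3.** *Let $a_1,\dots,a_w$ be positive integers with $\sum_{i<k}a_i\le a_k^2/\Lambda$ for all $k$. There is an event, determined by the jumps at sites $1,\dots,w-1$, of probability at least $1-C_pw\Lambda^{-p}$ for every $p\ge1$, on which the following holds. For any tallies at these sites and any integer $L_w$ with*
$$L_1\ge a_1,\qquad L_k-R_{k-1}\ge a_k-a_{k-1}\quad(2\le k\le w),$$
*we have $L_k\ge a_k/2$ for all $k\le w$.*

We will also use translates and mirror images of this lemma. For $a_k=jk$ we may take $\Lambda=j$.

The last tool is the union bound of [10].

**Lemma 3.4.** *For $\sigma\sim\pi_n$, an interval $I\subseteq V_n$ and a set $E$ of integers,*
$$P(\sigma(I)\in E)\le4n^8P(S_{|I|}\in E)+\text{a negligible term}.$$
*Consequently, for each $\varepsilon>0$, $\mathrm{Low}(\theta)$ implies that w.o.p. $\sigma(I)\ge\rho|I|-\max(|I|,n^\varepsilon)^\theta$ for all intervals $I\subseteq V_n$. Likewise, $\mathrm{Up}(\theta)$ implies the corresponding upper bound.*

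**Proof.** Obtain $\sigma$ by stabilizing $1_{V_n}$. By Lemma 3.1, the number of jumps is at most that of $n$ independent walks, so it is at most $n^4$ w.o.p.

Suppose $l$ and $l'$ particles enter $I=[y,z]$ through its two ends. The topplings made in $I$ form a maximal legal sequence for $1_I+l\delta_y+l'\delta_z$. For each fixed pair $(l,l')$, this configuration stabilizes to $\pi_I$. Summing over $l,l'\le n^4$ gives the first claim.

For the consequences, sum over the intervals with $|I|\ge n^{\varepsilon\theta}$. The bounds are trivial for shorter intervals. ∎

## 4 The scaling relations

We begin with an informal account of the main step. Suppose an avalanche sweeps a block of length $r$. By (W), it makes at least as many jumps there as if the whole block had started awake. By Lemma 3.2, that evolution can be compared with a fresh sample of $\pi_r$.

If the fresh sample holds $j$ fewer particles than the block did, then $j$ particles must be carried out of the block. This takes about $jr^2$ jumps. So a wide avalanche of small size requires that none of many independent fresh samples falls far below the surrounding density. If such avalanches have polynomial probability, then $S_r$ has a light lower tail. Superadditivity carries this bound to larger scales, and we iterate.

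Two related ideas come from first and last passage percolation. Comparing nearby polynomial scales is used in Chatterjee's proof of the KPZ relation [3]. A penalty for paths confined to thin corridors is used by Basu, Hoffman and Sly [1].

We now give the proofs.

### 4.1 Small wide avalanches control the lower tail

Throughout this subsection, assume that for some $b\in(0,1)$ and $\kappa\in(0,1/2]$,
$$P\big(A_n\ge\kappa n,\ T_n\le n^{2+b}\big)\ge n^{-2}\quad\text{for all large }n.\tag{4.1}$$

**Lemma 4.1.** *Assume $\mathrm{Low}(\theta)$, where $b<\theta\le1$. Put*
$$\delta=(\theta-b)/14,\quad K=\lceil r^\delta\rceil,\quad w=\lfloor r/K\rfloor,\quad N=K^2(r-2w).$$
*Let $\bar\rho=\bar\rho(r)\le\rho$ be such that $S_N\ge\bar\rho N$ w.o.p. Then for all large $r$,*
$$P\big(S_r\le\bar\rho r-Cr^\theta K^{-\theta}\big)\le K^{-1/2}.$$

**Proof.** Let $n=K^3r$ and $j=\lceil K^{12}r^b\rceil$. Since $4w^\theta+2j\le Cr^\theta K^{-\theta}$, it suffices to bound
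$$p=P(S_r\le\bar\rho r-4w^\theta-2j).$$

*Choice of blocks.* Divide $V_n$ into $K$ cells of length $K^2r$. In each cell, fix a window of length $N$ that leaves at least $w$ sites of the cell on either side. By Lemma 3.4, w.o.p. $\sigma\sim\pi_n$ has density at least $\bar\rho$ in every window, and
$$\sigma(I)\ge\rho|I|-w^\theta\quad\text{for all intervals with }|I|\le w.\tag{4.2}$$
Fix such a $\sigma$.

Each window splits into $K^2$ intervals of length $r-2w$, and at least one of them has density at least $\bar\rho$. Choose one and extend it by $w$ sites on each side. This gives one block $B$ of length $r$ in each cell, chosen as a function of $\sigma$ alone.

Apply Lemma 3.2 to $\sigma|_B$ in each block, with independent arrays $\hat\omega$. Call a block *costly* if:

1. its fresh sample has at most $\bar\rho r-4w^\theta-2j$ particles;
2. its fresh sample satisfies (4.2);
3. the event of Lemma 3.3 with $a_k=jk$, $k\le w$, holds at its left end, and the mirror event holds at its right end.

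The blocks are costly independently, each with probability at least $p$ minus a negligible term.

*A costly block needs many jumps.* Relabel a costly block as $[1,r]$. Take $1\le x\le w$ and $r-w+2\le x'\le r+1$. The interval $[x,x')$ consists of the chosen central interval and two pieces of length at most $w$. So (4.2) gives
$$\sigma([x,x'))\ge\bar\rho(x'-x)-2w^\theta.$$
Conditions 1 and 2, with the latter applied to the two pieces outside $[x,x')$, give
$$\sigma^*([x,x'))\le\bar\rho(x'-x)-2w^\theta-2j.$$
By (3.1), the current of the signed odometer $v$ satisfies $F(x)-F(x')\ge2j$.

This holds for all such pairs. So either $F(x)\ge j$ for all these $x$, or $-F(x')\ge j$ for all these $x'$. In the first case, condition 3 gives $v(k)\ge L_k\ge jk/2$ for $k\le w$. The second case is symmetric. In both cases, for large $r$,
$$\sum_{x\in B}v(x)_+\ge\frac{jw^2}{4}\ge\frac{K^{10}r^{2+b}}{16}>n^{2+b}.$$

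*Conclusion.* Let $u$ be the odometer of the avalanche, run with $\omega^\sigma$. If $u\ge1$ on a costly block, then $u\ge v$ there by (W) and Lemma 3.2. Hence $T_n>n^{2+b}$.

The set $\{u\ge1\}$ is an interval. On the event in (4.1), it contains at least $\kappa K-2$ consecutive cells, and none of their blocks is costly. If $p>K^{-1/2}$, the event in (4.1) therefore has probability at most
$$K\big(1-\tfrac12K^{-1/2}\big)^{\kappa K-2}$$
plus a negligible term. This is smaller than $n^{-2}$ for large $r$, contradicting (4.1). ∎

**Proposition 4.2.** *Condition (4.1) implies $\mathrm{Low}(\theta)$ for every $\theta\in(b,1]$.*

**Proof.** *Step 1: $\mathrm{Low}(\theta)$ holds for some $\theta<1$.* Apply Lemma 4.1 with $\theta=1$. By (2.1) with $m=Kr$, we may take $\bar\rho=\mu(Kr)-7K^{-1/3}$. Since $S_r\ge0$, the lemma gives $ES_r\ge\bar\rho r-CrK^{-1/2}$. Hence
$$\mu(r)\ge\mu\big(\lceil r^\delta\rceil r\big)-Cr^{-\delta/3}.$$
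Iterate this inequality. The scale at least doubles each time and $\mu\to\rho$, so $\mu(r)\ge\rho-Cr^{-\delta/3}$. Now (2.1) with $N=n$ and $m=\lfloor\sqrt n\rfloor$ gives $\mathrm{Low}(1-\delta/7)$.

*Step 2: any $\theta\in(b,1)$ can be improved.* Assume $\mathrm{Low}(\theta)$, and put $\delta=(\theta-b)/14$ and $\chi=\delta\min(\theta,1-\theta)$. Apply Lemma 4.1 with $\bar\rho=\rho-N^{\theta-1}$. Since $N\ge Kr$, outside an event of probability $K^{-1/2}\le r^{-\chi}$ we have
$$\rho r-S_r\le r^\theta K^{\theta-1}+Cr^\theta K^{-\theta}\le Cr^{\theta-\chi}.$$
Also $\rho r-S_r\le r^\theta$ w.o.p. Hence
$$E(\rho r-S_r)_+\le Cr^{\theta-\chi}.$$

Given $n$, take $k=\lceil n^{\chi/2}\rceil$ lengths $r_i\in[n/(2k),n/k]$ with sum $n-k+1$. By superadditivity, $\rho n-S_n$ is stochastically dominated by $k+\sum_iX_i$, where the $X_i$ are independent and distributed as $(\rho r_i-S_{r_i})_+$.

W.o.p. every $X_i$ is at most $H=(n/k)^\theta$. Moreover,
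$$E\exp\Big(\sum_i(X_i\wedge H)/H\Big)\le\exp\Big(2\sum_iEX_i/H\Big).$$
So w.o.p.
$$k+\sum_iX_i\le k+Ckn^{\theta-\chi}+H\log^2n\le n^{\theta-\theta\chi/3}.$$
This proves $\mathrm{Low}(\theta-\theta\chi/3)$.

The gain $\theta\chi/3$ is positive and continuous in $\theta\in(b,1)$. Together with Step 1, this shows that the infimum of the valid $\theta$ is at most $b$. ∎

### 4.2 Remixing

**Lemma 4.3.** *Assume $\mathrm{Low}(\psi)$ and $\mathrm{Up}(\psi)$. Let $\varepsilon>0$ and $M=\lceil n^{\psi+\varepsilon}\rceil$. Start from $\sigma\sim\pi_n$ and make $M$ steps, with central or uniform driving. Then w.o.p. the total odometer $u$ satisfies $u\ge1$ and $L_x,R_x\le2Mn$ everywhere. Moreover, $E\|Q^M(\sigma,\cdot)-\pi_n\|_{TV}$ is negligible.*

**Proof.** Let $\nu$ be the configuration of added particles. By commutativity, we may obtain $\sigma_M$ and $u$ by stabilizing $\sigma+\nu$ with $\omega^\sigma$. Apply Lemma 3.2 to $\sigma+\nu$ on $V_n$, obtaining $\sigma^*$ and $v$. Given $(\sigma,\nu)$, the law of $\sigma^*$ is $\pi_n$.

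Each of $\sigma$, $\sigma_M$ and $\sigma^*$ has law $\pi_n$. By Lemma 3.4, w.o.p. any two of them differ by at most $2n^\psi\le0.01M$ particles on every interval. Let $F$ be the current of either $u$ or $v$, and put $\nu_x=\nu([1,x))$. By (3.1),
$$|F(x)-F(1)+\nu_x|\le0.01M,\qquad1\le x\le n+1.\tag{4.3}$$
We also have, w.o.p.,
$$\frac1k\sum_{x\le k}\nu_x\le0.52M\quad(k\le n+1),\qquad\frac1k\sum_{x\le k}\nu_x\le0.27M\quad(k\le c).\tag{4.4}$$
For central driving this is immediate. For uniform driving it follows from Hoeffding's inequality. The mirror images of these bounds hold as well.

Condition on $(\sigma,\nu)$. We apply Lemma 3.3 in three ways, each with $\Lambda$ of order $M$, so all the required events hold w.o.p.

First, suppose $F(1)>0.6M$. Then (4.3) gives $F(x)\ge\lfloor0.59M\rfloor-\nu_x$. By (4.4), the partial sums $a_k$ of the right side lie in $[0.06Mk,Mk]$ for $k\le n+1$. Lemma 3.3 gives $L_{n+1}>0$, which is impossible. So $F(1)\le0.6M$, and by symmetry $-F(n+1)\le0.6M$. These two numbers add up to at least $0.99M$, so each is at least $0.39M$.

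Second, we now have $F(x)\ge\lfloor0.38M\rfloor-\nu_x$. The partial sums of the right side lie in $[0.1Mk,Mk]$ for $k\le c$. So $L_x>0$ for $x\le c$, and by symmetry $R_x>0$ for $x\ge c$. Thus $u\ge1$ and $v\ge1$ everywhere.

Third, (4.3) now gives $|F|\le M$. Suppose $L_x>2Mn$ for some $x$. Apply Lemma 3.3 to the sites $x,\dots,n+1$ with $a_k=2Mn-(k-1)M$. This again gives $L_{n+1}>0$. So $L_x\le2Mn$, and by symmetry $R_x\le2Mn$.

Finally, $u\ge1$ implies $u\ge v$, by (W) and Lemma 3.2. Since $v\ge0$, it is a supersolution with $\omega$, and hence with $\omega^\sigma$. So $u\le v$. Therefore $\sigma_M=\sigma^*$ w.o.p. Since $\sigma^*$ is independent of $\sigma$, the total variation bound follows. ∎

### 4.3 The lower tail controls the upper tail

**Proposition 4.4.** *If $\theta<1$, then $\mathrm{Low}(\theta)$ implies $\mathrm{Up}(\psi)$ for every $\psi\in(\theta,1]$.*

**Proof.** Assume $\mathrm{Up}(\psi)$ for some $\psi\in(\theta,1]$, and put $\delta=\psi(\psi-\theta)/16$. We prove $\mathrm{Up}(\psi-\delta\psi/2)$. This suffices, because $\mathrm{Up}(1)$ holds and the gain is positive and continuous in $\psi\in(\theta,1]$. Set
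$$k=\lceil n^\delta\rceil,\quad M=\lceil n^{\psi+\delta}\rceil,\quad s=\lfloor n^{\psi-2\delta}\rfloor,\quad w=\lfloor n^{1-3\delta/\psi}\rfloor,\quad H=\lfloor sw/2\rfloor .$$
Note that $w^\psi=o(s)$ and $w=o(n/k)$.

Divide $V_n$ into $k$ blocks with lengths in $[n/(2k),2n/k]$. Make $M$ centrally driven steps from $\sigma\sim\pi_n$. Let $\eta=\sigma+M\delta_c$, and let $u$ be the total odometer.

Call a block $B$ *overloaded* if $\sigma_M(B)>\rho|B|+4s$. By Lemma 3.4, w.o.p. no block has excess above $(2n/k)^\psi\le2n^{\psi-\delta\psi}$. Also $4sk\le8n^{\psi-\delta}$. So, up to a negligible event, a total excess above $n^{\psi-\delta\psi/2}$ requires at least
$$m=\lceil n^{\delta\psi/2}/4\rceil$$
overloaded blocks. We show that w.o.p. there are fewer.

*Few blocks are lucky.* Condition on $\sigma$, and give each block $B=[y,z]$ its own array $\hat\omega$. For each pair $l,l'$ of multiples of $H$ in $[0,2Mn]$, apply Lemma 3.2 to $\eta|_B+l\delta_y+l'\delta_z$. Call $B$ *lucky* if one of the resulting fresh samples has more than $\rho|B|+s$ particles. Different blocks are lucky independently.

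From $ES_r\le\rho(r+1)$ and $\mathrm{Low}(\theta)$ we get
$$E(S_r-\rho r)_+\le1+E(\rho r-S_r)_+\le Cr^\theta.$$
By Markov's inequality, a block is lucky with probability at most
$$p=(2Mn/H+1)^2\,Cn^\theta/s\le Cn^{14\delta/\psi-(\psi-\theta)}.$$
Thus $kp\le Cn^{-(\psi-\theta)/16}$. The probability of $m$ or more lucky blocks is at most $(kp)^m$, which is negligible.

*Overloaded blocks are lucky.* The following hold w.o.p.:

- the conclusions of Lemma 4.3 about $u$;
- on intervals of length at most $w$, $\sigma_M$ has excess at most $w^\psi$, and every fresh sample has deficit at most $w^\psi$;
- for every $(B,l,l')$, the events of Lemma 3.3 with $a_i=si$, $i\le w$, hold for the jumps of $\hat\omega$ left unread by $\hat u$. We use the event on the sites $z-w+2,\dots,z+1$ and its mirror image at the left end.

For the last item, the unread jumps are i.i.d. and there are only polynomially many triples.

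Suppose $B$ is overloaded but not lucky. Round the numbers of particles that $u$ sends into $B$ at its two ends down to multiples $l,l'$ of $H$. Let $\sigma^*$ and $v$ correspond to this pair. By (W) and Lemma 3.2, $g=u-v\ge0$ on $B$.

The odometer $g$ uses the jumps left unread by $\hat u$. Complete its tallies by letting $R_{y-1},L_{z+1}\in[0,H)$ be the two rounding remainders. Then (3.1) holds on $B$, with initial configuration $\sigma^*$ and final configuration $\sigma_M$. For $y\le x<y+w$ and $z-w+2\le x'\le z+1$, this gives
$$F(x')-F(x)=(\sigma_M-\sigma^*)([x,x'))\ge4s-s-4w^\psi\ge2s .$$

So either $F(x')\ge s$ for all these $x'$, or $-F(x)\ge s$ for all these $x$. In the first case $L_{z-w+2}\ge s$, because all counts of $g$ are nonnegative. Lemma 3.3 then gives $L_{z+1}\ge sw/2\ge H$, a contradiction. The second case gives $R_{y-1}\ge H$ in the same way.

Hence w.o.p. fewer than $m$ blocks are overloaded. Since $\sigma_M\sim\pi_n$, the proof is complete. ∎

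### 4.4 Proof of Theorems 1.1 and 1.2

Let $\theta_*=\inf\{\theta\in(0,1]:\mathrm{Low}(\theta)\text{ holds}\}$. We show that every exponent in Theorem 1.1 equals $\theta_*$.

*Upper bounds.* By Proposition 4.4, both $\mathrm{Low}(\psi)$ and $\mathrm{Up}(\psi)$ hold for $\psi\in(\theta_*,1]$, and they hold trivially for $\psi=1$. This gives $\alpha\le\theta_*$. Lemma 4.3 gives $\gamma\le\theta_*$.

For such $\psi$, take $n^\varepsilon\le k\le\lceil n/2\rceil$ and $I$ as in Lemma 2.1. By Lemma 3.4, w.o.p. $\sigma(I)$ lies in a fixed set of at most $Ck^\psi$ integers. Then (2.2) gives $P(A_n\ge k)\ge k^{-\psi}/C$ for large $n$. Thus
$$\beta_\kappa\le\beta\le\theta_* .$$

*The avalanche exponents.* Suppose $\beta_\kappa<b<1$. By Lemma 2.1,
$$P(T_n>n^{2+b})\le n^{-b}=o\big(P(A_n\ge\kappa n)\big).$$
So (4.1) holds, and Proposition 4.2 gives $\theta_*\le b$. Since $\theta_*\le1$ in any case, $\theta_*\le\beta_\kappa$. Hence $\beta=\beta_\kappa=\theta_*$.

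The same use of Markov's inequality, for any $b>\beta_{1/2}$, gives $D\le2+\beta_{1/2}$. Conversely, (2.2) gives $P(A_n\ge n/2)\ge1/(n+1)$. So if $D<2+b<3$, then (4.1) holds with $\kappa=1/2$, and $\theta_*\le b$. Hence $D=2+\theta_*$.

*Fluctuations.* If $s>\alpha$, then $\max_jP(S_n=j)\ge n^{-s}/C$ for large $n$. By (2.2), $\beta_{1/2}\le\alpha$. Hence $\alpha=\theta_*$.

*Remixing.* Let $S_n'$ be an independent copy of $S_n$. The particle number grows by at most $t_n$ in $t_n$ steps, so the definition of $t_n$ gives $P(S_n'>S_n+t_n)\le1/4$. By symmetry, $P(|S_n-S_n'|\le t_n)\ge1/2$. Then (2.2) gives
$$P(A_n\ge n/2)\ge\frac1{4t_n+2}.\tag{4.5}$$
So $\beta_{1/2}\le\gamma$ for either driving. This proves Theorem 1.1.

The first two claims of Theorem 1.2 now follow from Lemmas 3.4 and 4.3. The two tail bounds give $\operatorname{Var}S_n\le Cn^{2\psi}$ for every $\psi>\alpha$. In the other direction, Chebyshev's inequality and (2.2) give
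$$P(A_n\ge n/2)\ge\frac{3}{4\big(4\sqrt{\operatorname{Var}S_n}+1\big)}.\tag{4.6}$$
Since $\beta_{1/2}=\alpha$, the variance claim follows. ∎

## 5 Concluding remarks

Inequalities (4.5) and (4.6) hold for every $n$. Suppose that $P(A_n\ge n/2)=n^{-\beta+o(1)}$ along the full sequence, as the power law expected in [10] would imply. Then our results give
$$1+t_n=n^{\beta+o(1)},\qquad 1+\operatorname{Var}S_n=n^{2\beta+o(1)}$$
along the full sequence. Whether these limits exist remains open.

Our lower bound on the avalanche tail holds at every polynomial scale. We have shown it to be sharp only for $k$ of order $n$, along a subsequence. The reason is that we use the identity for $ET_n$, which sees only the largest avalanches. A local version of that identity would be needed for $k\ll n$.

We do not determine the common exponent. Simulations of the stochastic sandpile, which is expected to lie in the same universality class, suggest a value near $1/4$; see [10, Section 1.4].

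One dimension enters the proof in several places, most importantly through superadditivity and Lemma 3.3. In higher dimensions, a current through a surface need not produce a large odometer at a prescribed site, so a different argument would be needed.

## Appendix: Proof of Lemma 3.3

For $a\ge1$, let $\Phi_x(a)$ be the number of right jumps before the $a$-th left jump at $x$. It is a sum of $a$ independent geometric variables of mean one. Every tally with $L_x\ge a$ satisfies $R_x\ge\Phi_x(a)$.

Define $Y_1=a_1$ and
$$Y_{k+1}=\Phi_k(Y_k)+a_{k+1}-a_k,$$
up to the first index $J\le w$ with $|Y_J-a_J|>a_J/2$. Set $J=\infty$ if there is no such index. Then $Z_k=Y_{k\wedge J}-a_{k\wedge J}$ is a martingale started at zero.

For $i<J$ we have $Y_i\le3a_i/2$. So the Marcinkiewicz–Zygmund inequality gives $\|Z_{i+1}-Z_i\|_{2p}^2\le C_pa_i$. By the Burkholder and Minkowski inequalities,
$$\|Z_k\|_{2p}^2\le C_p\sum_{i<k}a_i\le C_pa_k^2/\Lambda .$$
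Hence $P(J=k)\le P(|Z_k|>a_k/2)\le C_p\Lambda^{-p}$. Therefore $P(J<\infty)\le C_pw\Lambda^{-p}$.

On $\{J=\infty\}$, take any tallies as in the statement. We have $L_1\ge Y_1$. If $L_k\ge Y_k$, then since $Y_k\ge a_k/2>0$,
$$L_{k+1}\ge R_k+a_{k+1}-a_k\ge\Phi_k(Y_k)+a_{k+1}-a_k=Y_{k+1}.$$
By induction, $L_k\ge Y_k\ge a_k/2$ for all $k\le w$. ∎
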